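\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Tr}{Tr}

\title[Prescribed outdegrees and blossoming trees]{Maps with prescribed outdegrees and blossoming trees in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fusy and Guitter encoded two families of maps of unfixed genus, Eulerian maps and regular bipartite maps, by blossoming trees whose closing leaves carry indices. We extend their bijection to every family defined by the existence of a root-accessible orientation with prescribed outdegrees. The degrees are arbitrary and the outdegrees are arbitrary real numbers. We then prove that the same plane trees count each of these families in every genus: shifting the heights of the leaves amounts to coloring the faces. The resulting identity contains the generic planar enumeration of Albenque and Poulalhon as its leading coefficient, and the Harer--Zagier formula as its one-vertex case. Its proof combines a decomposition along minimal cuts with the radial form of the matrix Laplacian. For Eulerian maps with two legs we also obtain a subtraction-free system that records the genus.
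\end{abstract}

\section{Introduction}

\subsection{Aim of the paper}
Blossoming trees, which are plane trees carrying opening and closing leaves, have served to encode planar maps since the work of Schaeffer~\cite{Sc}. The planar theory has reached a general form. Albenque and Poulalhon~\cite{AP} showed that an encoding exists whenever the maps are characterized by an orientation with prescribed outdegrees in which the root can be reached from every vertex. Fractional outdegrees~\cite{BF} bring further families into this scheme, most recently all bipartite planar maps~\cite{AMT}. In positive genus, the encodings of \cite{Le,AL,DL,FL} replace trees by one-face maps, and each is designed for particular families.

Fusy and Guitter~\cite{FG} discovered that plane trees are enough when the genus is left free, provided that a closing leaf of height $h$ receives one of $h$ indices. They proved this for Eulerian maps and for $m$-regular bipartite maps (their Theorems~2 and~3), and outlined the cubic case. Their bijections do not control the genus. For these particular families, however, orthogonal polynomials show that shifting the heights accounts for a weight per face. This leaves two questions. Does the encoding have the same range as in the plane? And do the trees still determine the genus when no orthogonal polynomial recursion is available?

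\medskip
We answer both questions positively. Give each vertex $v$ a real weight $\alpha(v)$. Call a rooted map \emph{accessible} if it has a fractional orientation with outdegrees $\alpha$ in which every vertex can reach the root. Call a blossoming tree an \emph{$\alpha$-tree} if each subtree cut off by an edge carries $\lceil\alpha(S)\rceil-|S|$ opening leaves, where $S$ is its set of nodes. Our main result (Theorems~\ref{thm:bij} and~\ref{thm:genus}) is that, for any prescribed degrees and weights,
\begin{equation}\label{eq:main}
\sum_{M\ \text{accessible}}\Big((x+1)^{F(M)}-x^{F(M)}\Big)
=\sum_{T\ \alpha\text{-tree}}\ \ \prod_{c\ \text{closing leaf of }T}\big(x+h(c)\big).
\end{equation}
Here $M$ ranges over maps of all genera, $F(M)$ is its number of faces, and $h(c)$ is the height of $c$. The identity determines the number of accessible maps of each genus.

At $x=0$ we prove \eqref{eq:main} by a bijection, of which those of~\cite{FG} are two special cases. The leading coefficient in $x$ is the planar count of~\cite{AP}. The cases of one and two vertices give the polynomials computed by Harer and Zagier~\cite{HZ} and by Goulden and Slofstra~\cite{GS}.

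Two choices of weights impose no condition on the map besides connectivity or bipartiteness, and for them \eqref{eq:main} is known in substance from the one- and two-matrix models~\cite{DGZ,FG}. Other weights impose a global condition on the underlying graph. Examples are the existence of an accessible orientation with all outdegrees equal to $k$, Hall's marriage condition, and strict balance. To our knowledge, such families had not been counted in arbitrary genus.

The bijection at $x=0$ builds closely on Bernardi's correspondence between spanning trees and outdegree sequences~\cite{Be}. The main new point is that \eqref{eq:main} holds for every $x$ and separately for every $\alpha$. Our proof of this is partly algebraic, and we do not obtain a direct bijection for $x\geq1$.

\subsection{Plan of the paper}
Section~\ref{sec:def} defines accessible maps and $\alpha$-trees. Section~\ref{sec:bij} constructs the bijection and describes several families to which it applies. Section~\ref{sec:genus} proves \eqref{eq:main}. Section~\ref{sec:other} derives a recursive system, a Harer--Zagier formula for any number of vertices, and a subtraction-free system in the Eulerian case.

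\section{Accessible maps and $\alpha$-trees}\label{sec:def}
This section introduces the two kinds of objects to be compared. Maps are connected, lie on orientable surfaces, and are rooted at a corner. The root vertex is denoted by $v_0$. Every vertex $v$ has a degree $d_v$ and carries a \emph{weight} $\alpha(v)\in\mathbb R$. For a set $S$ of vertices, $\alpha(S)$ is its total weight, $d(S)$ its total degree, and $e(S)$ the number of edges with both ends in $S$.

\subsection{Orientations with real outdegrees}
Let $M$ be a map with vertex set $V$ and edge set $E$. An \emph{$\alpha-$orientation} is a function $\omega$ from the half-edges to $[0,1]$ whose sum is $1$ on each edge and $\alpha(v)$ around each vertex $v$. For any such $\omega$ and any $S\subseteq V$,
\begin{equation}\label{eq:cut}
\alpha(S)-e(S)=\sum_{h\text{ at }S,\ \mathrm{opp}(h)\text{ not at }S}\omega(h),
\end{equation}
where $\mathrm{opp}(h)$ is the other half of the edge of $h$. By the max-flow min-cut theorem (see \cite{Ha} for integer weights), an $\alpha$-orientation exists if and only if
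\begin{equation}\label{eq:feas}
\alpha(V)=|E|\qquad\text{and}\qquad \alpha(S)\geq e(S)\ \text{ for all }S\subseteq V.
\end{equation}
The map is \emph{accessible} if \eqref{eq:feas} holds, with strict inequality for every nonempty $S$ avoiding $v_0$. By \eqref{eq:cut}, this means that in one (hence every) $\alpha$-orientation, each vertex is joined to $v_0$ by a path that leaves vertices only through half-edges of positive value.

\subsection{Blossoming trees}
A \emph{blossoming tree} is a plane tree, rooted at a corner, whose vertices (called \emph{nodes}) may carry dangling half-edges (called \emph{leaves}). Leaves count towards the degrees. Each leaf is opening or closing, and the two kinds are equally numerous. The clockwise contour starting at the root corner orders all half-edges. The \emph{height} $h(c)\in\mathbb Z$ of a closing leaf $c$ is the number of opening leaves before $c$ minus the number of closing leaves before $c$.

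Let $o(S)$ be the number of opening leaves at the nodes of $S$. Let $S_v$ be the set of descendants of $v$, including $v$. The tree is an \emph{$\alpha$-tree} if
\begin{equation}\label{eq:tree}
o(V)=\alpha(V)-|V|+1\qquad\text{and}\qquad o(S_v)=\lceil\alpha(S_v)\rceil-|S_v|\ \text{ for all }v\neq v_0 .
\end{equation}

This rule has a reading in terms of orientations. Give the value $1$ to opening leaves and $0$ to closing leaves. The first condition in \eqref{eq:tree} says that these values extend to a real function $\omega$ on half-edges, necessarily unique, with sum $1$ on each edge and $\alpha(v)$ around each node. On the half-edge from $v$ towards its parent, $\omega$ equals $\alpha(S_v)-o(S_v)-|S_v|+1$. The second condition thus says that \emph{$\omega$ lies in $(0,1]$ on the child's side of every edge}.

For $i\geq1$, an \emph{$i$-enriched} tree is a blossoming tree in which each closing leaf $c$ carries an integer index $\iota(c)$ with $0\leq\iota(c)<i-1+h(c)$. For $i=1$ we say \emph{enriched}. A given tree has $\prod_c(i-1+h(c))$ such enrichments. Indeed, if some factor is not positive, the first such factor is $0$.

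\section{Bijection between enriched $\alpha$-trees and accessible maps}\label{sec:bij}
We show that an accessible map has a canonical spanning tree, and deduce the case $x=0$ of \eqref{eq:main}.

\subsection{The canonical spanning tree}
Let $T$ be a spanning tree of a map $M$. Its edges are called internal and the others external. Cut each external edge into two leaves, and let the one met first along the contour of $T$ be opening. Call $T$ \emph{good} if the result is an $\alpha$-tree. Equivalently, some $\alpha$-orientation of $M$ equals $1$ on the first half of every external edge and is positive on the child's side of every internal edge.

For integer weights, the next lemma is Bernardi's theorem \cite[Theorem~41]{Be}. The real version is a tiling of a zonotope by parallelepipeds, of the kind studied in \cite{ABKS,Di}. We give a direct proof.

\begin{lem}\label{lem:good}
A map has a good spanning tree if and only if it is accessible, and this tree is then unique.
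\end{lem}

\begin{proof}
A good tree provides an $\alpha$-orientation in which every vertex reaches $v_0$ along internal edges. So accessibility is necessary.

\emph{Existence.} We walk clockwise from the root corner, passing over external edges and following internal ones, and we decide the status of each edge when we first meet it. We maintain a nonempty compact set $\Omega$, initially the set of all $\alpha$-orientations. Suppose that we meet a new edge through a half-edge $h$ at a vertex $u$.
\begin{itemize}
\item If some $\omega\in\Omega$ has $\omega(h)=1$, declare the edge external, and keep in $\Omega$ only the orientations with $\omega(h)=1$.
\item Otherwise declare it internal. From now on, every $\omega\in\Omega$ is positive on $\mathrm{opp}(h)$.
\end{itemize}
We claim that in the second case the other end $v$ of the edge has not been visited. Assume inductively that the internal edges so far form a tree and that the walk is the beginning of its contour. A visited vertex with a half-edge not yet examined is then $u$ or an ancestor of $u$. Suppose that $v$ is such a vertex, and take $\omega\in\Omega$ maximizing $\omega(h)$, so that $\omega(h)<1$. Move a small amount from $\mathrm{opp}(h)$ to $h$. Move the same amount from the child's side to the parent's side of each internal edge on the path from $u$ up to $v$. The new orientation belongs to $\Omega$ and is larger on $h$, a contradiction.

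The walk therefore completes the contour of a tree, with some vertex set $U$. Every edge leaving $U$ has value $1$ at its end in $U$, so \eqref{eq:cut} gives $\alpha(V\setminus U)=e(V\setminus U)$. Accessibility forces $U=V$. Any element of the final set $\Omega$ shows that the tree is good.

\emph{Uniqueness.} Let $T\neq T'$ be good, with orientations $\omega$ and $\omega'$. Their contours agree up to the first half-edge $h$ whose edge lies in only one of them, say in $T$. This edge is met for the first time, so $\omega(h)<1=\omega'(h)$. Let $S$ be the set of vertices beyond this edge in $T$. The contour of $T$ visits the half-edges at $S$ consecutively, just after $h$.

Consider a half-edge $h'\neq h$ outside $S$ such that $\mathrm{opp}(h')$ is at $S$. Its edge is external for $T$. If $h'$ precedes $h$, it is the first half of an external edge for both trees, so $\omega(h')=\omega'(h')=1$. Otherwise it comes after $\mathrm{opp}(h')$ along $T$, so $\omega(h')=0\leq\omega'(h')$. Summing, we find that the right side of \eqref{eq:cut} for the set $V\setminus S$ is larger for $\omega'$ than for $\omega$. This is impossible.
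\end{proof}

Each test in the walk is a flow problem, so for rational weights the good tree is found in polynomial time.

\subsection{Closing the trees}
A \emph{forward matching} of a blossoming tree pairs every closing leaf with an earlier opening leaf, each leaf being used once. Merging the pairs produces a map with a spanning tree, and reverses the cutting operation above. By Lemma~\ref{lem:good}, $\alpha$-trees with a forward matching thus correspond bijectively to accessible maps.

Forward matchings are encoded by indices in the classical way \cite{Fl,FG}. Treat the closing leaves in contour order. When $c$ is reached, exactly $h(c)$ earlier opening leaves are still free, and $\iota(c)$ selects one of them. We have proved:

\begin{theo}\label{thm:bij}
For arbitrary degrees and arbitrary real weights, the constructions above are bijections between
\begin{itemize}
\item enriched $\alpha$-trees,
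\item $\alpha$-trees with a forward matching,
\item accessible maps of unfixed genus.
\end{itemize}
Nodes correspond to vertices with the same degree and weight, and the root node corresponds to the root vertex.
\end{theo}

\subsection{Some families of maps}\label{sec:families}\mbox{}

\smallskip\noindent\emph{Integer weights.} Rule \eqref{eq:tree} is then local: the root has $\alpha(v_0)$ opening leaves, and any other node $v$ has $\alpha(v)-1$. The maps are those having an ordinary root-accessible orientation with outdegrees $\alpha$.

\smallskip\noindent\emph{All maps.} Take $\alpha(v)=d_v/2$. The orientation $\omega\equiv1/2$ shows that every map is accessible. Rule \eqref{eq:tree} says that each subtree cut off by an edge has as many closing as opening leaves, or one more. If all degrees are even, there is always one more, so in an enriched tree the half-edge following the root corner is an opening leaf. Rooting at this leaf gives Theorem~2 of~\cite{FG}.

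\smallskip\noindent\emph{Strictly balanced maps.} Take $\alpha\equiv|E|/|V|$, with $|E|$ and $|V|$ coprime. A map is accessible if and only if $e(S)/|S|<|E|/|V|$ for every nonempty proper subset $S$.

\smallskip\noindent\emph{Bipartite maps.} Color the vertices black and white, with $v_0$ white, and choose a positive function $\theta$ on them. Assume that the two colors have the same total degree and the same total $\Theta$ of $\theta$. For $0<\varepsilon<1/\Theta$, set
\[
\alpha(v)=\varepsilon\,\theta(v)\ \text{ if $v$ is black},\qquad \alpha(v)=d_v-\varepsilon\,\theta(v)\ \text{ if $v$ is white}.
\]
Then $\omega$ sums to less than $1$ on black half-edges, and $1-\omega$ sums to less than $1$ on white ones. Hence accessible maps and $\alpha$-trees are properly bicolored, opening leaves are at white nodes, and closing leaves are at black nodes.

Write $\bar\theta(S)$ for the total of $\theta$ on the black vertices of $S$ minus its total on the white ones. In a bipartite map, $\alpha(S)-e(S)$ equals $\varepsilon\bar\theta(S)$ plus the number of edges leaving $S$ from a white vertex. So the map is accessible if and only if every set $U$ of white vertices, with neighborhood $\Gamma(U)$, satisfies $\theta(\Gamma(U))\geq\theta(U)$, strictly if $U$ is nonempty and avoids $v_0$. For $v\ne v_0$, the tree rule reads $\bar\theta(S_v)>0$ if $v$ is black, and $\bar\theta(S_v)\leq0$ if $v$ is white. Two choices of $\theta$ stand out.
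\begin{itemize}
\item For $\theta(v)=d_v$, all bipartite maps are accessible. The trees are the well-charged trees of \cite{BMS,AMT}.
\item For $\theta\equiv1$, Hall's theorem shows that a bipartite map is accessible if and only if deleting $v_0$ and any one black vertex leaves a graph with a perfect matching. By induction from the bottom of the tree, the rule becomes: every white node has exactly one black child.
\end{itemize}
The two choices agree for $m$-regular maps. In an enriched tree the child of the root then comes after its $m-1$ opening leaves, and we recover Theorem~3 of~\cite{FG}.

\section{Counting accessible maps in every genus}\label{sec:genus}
We now prove \eqref{eq:main}. The idea is to isolate the accessible maps as the middle term of a factorization of differential operators in an $N\times N$ matrix. This factorization is unique, which lets us compare it with the one for $N=1$.

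\subsection{Marked maps and labelled diagrams}
Following \cite{FG}, a \emph{marked map} is a map in which some edges are marked and oriented. Delete the marked edges, and lower the weight of each vertex by the number of marked edges starting from it. If the result is an accessible map, the marked map is \emph{admissible}.

Fix $V=\{1,\dots,n\}$ with $v_0=1$, degrees $d_v\geq1$, and weights such that $\alpha(V)=d(V)/2$ is an integer. (Otherwise there are neither accessible maps nor $\alpha$-trees.) Label the half-edges at $v$ by $(v,1),\dots,(v,d_v)$ in clockwise order, the root corner preceding $(1,1)$. Rooted maps and trees have no automorphisms, so all those with the given degrees and weights have the same number of labellings. We may therefore count labelled objects. Let
\[
P(N)=\sum_{M\ \text{accessible}}N^{F(M)},
\]
and let $u_k$ be the number of admissible marked maps with $k$ marked edges.

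We may also assume that the weights are \emph{generic}, meaning that $\alpha(S)\notin\mathbb Z$ for every nonempty proper $S\subset V$. To achieve this, lower each non-root weight by a small $\eta>0$ and raise the root weight by $(n-1)\eta$. Let $p$ be an integer. For nonempty $S\not\ni v_0$, this changes neither $\lceil\alpha(S)\rceil$ nor the truth of $\alpha(S)>p$. For $S\ni v_0$, it does not change the truth of $\alpha(S)\geq p$. So it affects none of our families.

A \emph{diagram} $G$ on $U\subseteq V$ is a partial matching of the half-edges at $U$, together with a type, opening or closing, for each unmatched half-edge. The pairs are its edges, and the unmatched half-edges are its leaves. It need not be connected. Set
\[
\delta_G(S)=\alpha(S)-e(S)-o(S)\qquad(S\subseteq U).
\]
This function is submodular, so its minimizers are closed under union and intersection. We call $G$
\begin{itemize}
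\item \emph{negative} if $U$ is the only minimizer,
\item \emph{neutral} if $\emptyset$ and $U$ are both minimizers,
\item \emph{positive} if $\emptyset$ is the only minimizer.
\end{itemize}
The empty diagram is of all three kinds.

Let $G$ be nonempty and neutral. Then $\delta_G(U)=0$, so $U=V$ by genericity, and $G$ has as many opening as closing leaves. It is connected, since a union $S$ of components satisfies $\delta_G(S)+\delta_G(V\setminus S)=0$, hence $\delta_G(S)=0$. Thus a diagram on $V$ is neutral exactly when deleting its leaves gives a map that is accessible for the weights $\alpha-o$. Pairing the opening leaves with the closing leaves to form marked edges, we see that there are $u_k/k!$ neutral diagrams on $V$ with $k$ opening leaves.

\subsection{Factorization along minimal cuts}
Let $X=(X_{ij})$ be an $N\times N$ matrix of indeterminates, and let $D_{ij}=\partial/\partial X_{ji}$. Color the corners of a diagram $G$ with $1,\dots,N$. A half-edge lying between the colors $i$ and $j$, in clockwise order, has type $(i,j)$. The coloring is \emph{compatible} if the halves of every edge have opposite types $(i,j)$ and $(j,i)$. Define
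\[
O_N(G)=\sum_{\text{compatible colorings}}\ \prod_{\text{opening leaves}}X_{ij}\ \prod_{\text{closing leaves}}D_{ij},
\]
where $(i,j)$ is the type of the leaf and the derivatives stand on the right. All indices are contracted, so $O_N(G)$ preserves the space $\mathcal I$ of conjugation-invariant polynomials in $X$. If $G$ is a map, then $O_N(G)=N^{F(G)}$.

The commutator $[D_{ij},X_{kl}]$ is $1$ if $(k,l)=(j,i)$ and $0$ otherwise. Moving derivatives to the right (Wick's rule) thus gives two facts.
\begin{itemize}
\item For diagrams on disjoint vertex sets, $O_N(G)O_N(G')$ is the sum of $O_N(G'')$ over all $G''$ obtained by matching some closing leaves of $G$ with opening leaves of $G'$.
\item The product $\prod_{v\in U}\Tr(X+D)^{d_v}$ is the sum of $O_N(G)$ over all diagrams on $U$. The order of the factors is irrelevant, because the entries of $X+D$ commute.
\end{itemize}
Introduce commuting variables $t_v$ with $t_v^2=0$, and put $t_G=\prod_{v\in U}t_v$ for a diagram on $U$. Then
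\[
Z_N:=\prod_{v\in V}\Big(1+t_v\Tr(X+D)^{d_v}\Big)=\sum_G t_G\,O_N(G).
\]
Let $Z_N^-$, $Z_N^0$, $Z_N^+$ be the parts of this sum coming from negative, neutral and positive diagrams. In particular
\[
Z_N^0=1+t_1\cdots t_n\,L_N,\qquad L_N=\sum_{G\text{ neutral on }V}O_N(G).
\]
The following decomposition is modelled on Harder--Narasimhan factorizations, as used for quivers by Reineke~\cite{Re}.

\begin{lem}\label{lem:fact}
We have $Z_N=Z_N^-Z_N^0Z_N^+$.
\end{lem}

\begin{proof}
Let $G_1,G_2,G_3$ be diagrams on disjoint sets $U_1,U_2,U_3$. The product $O_N(G_1)O_N(G_2)O_N(G_3)$ is a sum over \emph{gluings} $G$, in which each new edge joins a closing leaf of some $G_i$ to an opening leaf of some $G_j$ with $i<j$. Conversely, a diagram $G$ and an ordered partition $(U_1,U_2,U_3)$ of its vertices come from exactly one triple and one gluing. For $S=S_1\cup S_2\cup S_3$ with $S_i\subseteq U_i$,
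\begin{equation}\label{eq:glue}
\delta_G(S)=\delta_{G_1}(S_1)+\delta_{G_2}(S_2)+\delta_{G_3}(S_3)+b(S),
\end{equation}
where $b(S)\geq0$ counts the new edges whose opening end is in $S$ and whose closing end is not. Note that $b(S)=0$ if $S$ has one of the forms $S_1$, $U_1\cup S_2$, $U_1\cup U_2\cup S_3$.

Suppose that $G_1$ is negative, $G_2$ neutral and $G_3$ positive. By \eqref{eq:glue}, the sets $U_1$ and $U_1\cup U_2$ minimize $\delta_G$, and every minimizer lies between them. Conversely, suppose that $U_1$ and $U_1\cup U_2$ are the smallest and the largest minimizer of $\delta_G$. Applying \eqref{eq:glue} to sets of the three forms above shows that $G_1$ is negative, $G_2$ neutral and $G_3$ positive. So every diagram occurs exactly once in the product.
\end{proof}

If an operator $B$ is homogeneous and raises the degree of polynomials by $k\in\mathbb Z$, give $B\prod_{v\in U}t_v$ the \emph{grade} $\alpha(U)-(d(U)+k)/2$. Grades add under multiplication, and $t_GO_N(G)$ has grade $\delta_G(U)$. Call a product $a^-a^0a^+$ \emph{triangular} if each factor equals $1$ at $t=0$, and if all terms of $a^--1$, $a^0$, $a^+-1$ have negative, zero and positive grade respectively. The product in Lemma~\ref{lem:fact} is triangular.

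A triangular product determines its middle factor. Indeed, if $a^-a^0a^+=b^-b^0b^+$, then
\[
(b^-)^{-1}a^-a^0=b^0b^+(a^+)^{-1},
\]
the inverses being finite geometric series. The parts of grade zero of the two sides are $a^0$ and $b^0$.

\subsection{From matrices to one variable}
Let $\Delta=\prod_{i<j}(x_j-x_i)$. For $f\in\mathcal I$, let $\rho f=\Delta\cdot f(\mathrm{diag}(x_1,\dots,x_N))$. Then $\rho$ is an isomorphism from $\mathcal I$ onto the antisymmetric polynomials, and it shifts degrees by a constant. We use the classical formula for the radial part of the Laplacian~\cite{HC}, which also underlies the free-fermion solution of matrix quantum mechanics~\cite{BIPZ}: on $\mathcal I$,
\begin{equation}\label{eq:radial}
\rho\circ\Tr D^2=\Big(\sum_{i=1}^N\partial_i^2\Big)\circ\rho,\qquad \partial_i=\partial/\partial x_i .
\end{equation}
For an operator $B$ in one variable $x$, write $B^{(i)}$ for its copy acting on $x_i$.

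\begin{lem}\label{lem:one}
On antisymmetric polynomials, $\rho L_N\rho^{-1}=\sum_{i=1}^NL_1^{(i)}$.
\end{lem}

\begin{proof}
Conjugation by $\exp(\frac12\Tr D^2)$ sends $X$ to $X+D$, and conjugation by $\exp(\frac12\sum_i\partial_i^2)$ sends $x_i$ to $x_i+\partial_i$. Both exponentials are finite sums on any polynomial. Since $\rho$ turns multiplication by $\Tr X^d$ into multiplication by $\sum_ix_i^d$, formula \eqref{eq:radial} gives
\[
\rho\,\Tr(X+D)^d\,\rho^{-1}=\sum_{i}(x_i+\partial_i)^d.
\]
As $t_v^2=0$, it follows that $\rho Z_N\rho^{-1}=\prod_iZ_1^{(i)}$. Apply Lemma~\ref{lem:fact} on the left, and with $N=1$ to each factor on the right. Operators in different variables commute, so
\[
(\rho Z_N^-\rho^{-1})(\rho Z_N^0\rho^{-1})(\rho Z_N^+\rho^{-1})
=\prod_i(Z_1^-)^{(i)}\ \prod_i(Z_1^0)^{(i)}\ \prod_i(Z_1^+)^{(i)} .
\]
Each of the three products on the right is symmetric in the variables, so it preserves antisymmetric polynomials. Both sides are triangular, hence their middle factors agree. We conclude by taking the coefficient of $t_1\cdots t_n$.
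\end{proof}

Apply $L_N$ to the constant polynomial $1$. Only the neutral diagrams without closing leaves contribute. They have no leaves at all, so they are the accessible maps, and $L_N1=P(N)$. On the other hand,
\[
L_1=\sum_k\frac{u_k}{k!}\,x^k\partial^k,\qquad\text{so}\qquad L_1x^j=\lambda(j)\,x^j\quad\text{with}\quad\lambda(j)=\sum_ku_k\binom jk .
\]
Now $\rho1=\Delta$, and the exponents in each monomial of $\Delta$ are $0,1,\dots,N-1$ in some order. Lemma~\ref{lem:one} therefore yields
\begin{equation}\label{eq:P}
P(N)=\sum_{j=0}^{N-1}\lambda(j)=\sum_{k\geq0}u_k\binom N{k+1}.
\end{equation}

\subsection{Back to trees}
For an $\alpha$-tree $T$, let $w_T$ be the operator that applies, in contour order, $x$ for each opening leaf and $\partial$ for each closing leaf. Then
\[
w_T\,x^j=\prod_c\big(j+h(c)\big)\,x^j .
\]
By Wick's rule, $w_T$ is also the sum of $x^k\partial^k$ over the \emph{partial} forward matchings of $T$, where $k$ is the number of unmatched opening leaves.

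Merging the matched leaves gives a diagram on $V$. Let us delete its leaves and lower the weight of each vertex by the number of opening leaves deleted there. Condition \eqref{eq:tree} is unaffected, since both of its sides drop by the same integer. By Lemma~\ref{lem:good} for the lowered weights, every neutral diagram on $V$ arises exactly once in this way, and no other diagram arises. Hence $L_1=\sum_Tw_T$, and
\begin{equation}\label{eq:lambda}
\lambda(j)=\sum_T\prod_c\big(j+h(c)\big)
\end{equation}
is the number of $(j+1)$-enriched $\alpha$-trees.

Equations \eqref{eq:P} and \eqref{eq:lambda} give \eqref{eq:main} for all integers $x\geq0$, hence as an identity of polynomials. To extract a given genus, note that an $\alpha$-tree has $m=|E|-|V|+1$ closing leaves, while a map of genus $g$ has $m+1-2g$ faces. It remains to use $\sum_{j<N}j^p=\frac1{p+1}\sum_{i\leq p}\binom{p+1}{i}B_iN^{p+1-i}$, where the $B_i$ are the Bernoulli numbers with $B_1=-1/2$. This completes the proof of our main result.

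\begin{theo}\label{thm:genus}
Prescribe arbitrary degrees and arbitrary real weights for the root and for the other vertices. For every $N\geq1$, the three families below have the same cardinality:
\begin{itemize}
\item accessible maps of unfixed genus with faces colored in $\{1,\dots,N\}$,
\item pairs made of an integer $i\in\{1,\dots,N\}$ and an $i$-enriched $\alpha$-tree,
\item pairs made of an admissible marked map and a subset of $\{1,\dots,N\}$ with one more element than there are marked edges.
\end{itemize}
In particular \eqref{eq:main} holds. For $0\leq 2g\leq m=|E|-|V|+1$, the number of accessible maps of genus $g$ is
\[
\frac1{m+1-2g}\sum_{T}\sum_{s=0}^{2g}\binom{m-s}{2g-s}B_{2g-s}\,e_s(T),
\]
where $T$ ranges over the $\alpha$-trees and $e_s(T)$ is the $s$th elementary symmetric function of the heights of the closing leaves of $T$.
\end{theo}

As an example, take two vertices of degree $3$, with weight $0$ at the root and weight $3$ at the other vertex. Only the two rooted embeddings of a triple edge are accessible, one planar and one toroidal, and they contribute $N^3+N$. There are three $\alpha$-trees, with heights $(2,1)$, $(0,1)$ and $(0,-1)$. Both sides of \eqref{eq:main} equal $3x^2+3x+2$.

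\medskip\noindent{\bf Remark.} By \eqref{eq:P}, the accessible maps whose faces are colored using all of $k+1$ given colors are as numerous as the admissible maps with $k$ marked edges. For Eulerian maps this is the identity of \cite[Section~5.3]{FG}, up to their convention on the root edge. An example given there shows that the identity cannot be refined by fixing the underlying graph. Theorem~\ref{thm:genus} shows that it can be refined by imposing any system of inequalities of the accessible type.

\section{Other results}\label{sec:other}
We end with three consequences of Theorem~\ref{thm:genus} and one question.

\subsection{A recursive system}
Consider integer weights, and let $g_{a,b}$ mark the non-root vertices of weight $a$ and degree $a+b$. Such a node has an edge to its parent, $a-1$ opening leaves, and $b$ further half-edges, each of which is a closing leaf or leads to a child. Let $W_{p,b}(x,Y)$ be the sum of all words with $p$ letters $x$ and $b$ letters $Y$. The equation
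\begin{equation}\label{eq:Y}
Y=\partial+\sum_{a\geq1,\ b\geq0}g_{a,b}\,W_{a-1,b}(x,Y)
\end{equation}
determines an operator $Y$ order by order in the $g_{a,b}$. By Theorem~\ref{thm:genus}, the series of accessible maps with root of weight $a$ and degree $a+b$, counted with a factor $N$ per face, is
\[
\sum_{j=0}^{N-1}\,[x^j]\big(W_{a,b}(x,Y)\,x^j\big).
\]
If only the $g_{k,k}$ are nonzero, then $Yx^i=r_ix^{i-1}$ for certain series $r_i$, and \eqref{eq:Y} is the orthogonal polynomial recursion of~\cite{FG}.

\subsection{A Harer--Zagier formula for any number of vertices}
Fix $n$, and write $P_{d,\alpha}(N)$ for the polynomial $P(N)$ of labelled maps. Summing over all nonnegative degrees and all integer weights, put
\[
\mathcal P_N=\sum_{d,\alpha}P_{d,\alpha}(N)\prod_{v=1}^n\frac{s_v^{d_v}z_v^{\alpha(v)}}{d_v!},\qquad
\xi=\Big(\sum_vs_vz_v\Big)\Big(\sum_vs_v\Big),
\]
where the map without edges has one face. An admissible marked map is an accessible map into which an unordered set of oriented edges has been inserted at arbitrary positions. Each inserted edge contributes a factor $\xi$, so \eqref{eq:P} takes the following form.

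\begin{prop}
For every number of vertices,
\[
\mathcal P_N=\mathcal P_1\cdot\sum_{k\geq0}\binom N{k+1}\frac{\xi^k}{k!}.
\]
\end{prop}

For $n=1$ we have $\mathcal P_1=\exp(z_1s_1^2/2)$, and this is the formula of~\cite{HZ}. For $n=2$, a map with $\ell$ loops at the second vertex is accessible when $\ell<\alpha(2)\leq d_2-\ell$. Taking differences in $\alpha(2)$ isolates the maps with a given $\ell$, which are those counted in~\cite{GS}.

\subsection{Fixed genus without subtractions in the Eulerian case}
Heights can be negative, so the formula of Theorem~\ref{thm:genus} for a given genus involves cancellations. We remove them for \emph{two-leg Eulerian maps}. In these maps the root and one other vertex $u$ have degree $1$, and all other degrees are even. Let $r(N)$ be their series, with factors $g_k$ per vertex of degree $2k$, $N$ per face, and $\epsilon^{2g}$ for genus $g$.

Give weight $0$ to the root, $1$ to $u$, and $d_v/2$ to the other vertices. Then $2(\alpha(S)-e(S))$ is the number of edges leaving $S$, plus $1$ if $u\in S$, minus $1$ if $v_0\in S$. So all these maps are accessible.

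Define a \emph{branch} to be either a closing leaf, or a node of degree $2k$ bearing $k-1$ opening leaves and $k$ branches in any order. An $\alpha$-tree is a branch hung from the root, with one closing leaf replaced by $u$. This replacement raises all later heights by $1$. For a branch $B$, put $\pi_B(x)=\prod_c(x+h(c))$. The sum over the positions of $u$ on the right side of \eqref{eq:main} then telescopes to $\pi_B(x+1)-\pi_B(x)$. Moreover $\pi_B(0)=0$, because $B$ has more closing than opening leaves. Using Euler's formula to restore $\epsilon$, we get
\[
r(N)=\sum_B\prod_kg_k^{n_k(B)}\prod_c\big(N+\epsilon h(c)\big),
\]
where $n_k(B)$ is the number of nodes of degree $2k$.

Decomposing at the first node gives $r(N)=N+\sum_kg_kC_k$. Here $C_k$ is the sum over the walks from $0$ to $-1$ with $2k-1$ steps $\pm1$, with a factor $r(N+\epsilon h)$ for each step from $h$ to $h-1$. Let $z$ mark these down steps, and define $A$ by
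\begin{equation}\label{eq:A}
A(N)=\frac{z\,r(N)}{1-A(N+\epsilon)},\qquad A(N+\epsilon)=A_0+A_1,
\end{equation}
where $A_0$ is even and $A_1$ is odd in $\epsilon$. Walks from $0$ to $0$ staying at or above $0$ have series $1/(1-A_0-A_1)$. Since $r$ is even in $\epsilon$, reflection shows that walks from $-1$ to $-1$ staying at or below $-1$ have series $1/(1-A_0+A_1)$. A walk with $p$ steps from $0$ to $-1$ contains $p$ walks of each kind. Expanding $1/((1-A_0)^2-A_1^2)$, we obtain:

\begin{prop}
The series $r(N)$ is determined by \eqref{eq:A} together with
\[
r(N)=N+\sum_{k\geq1}g_k\,[z^k]\sum_{p\geq1}\Bigg(z\,r(N)\sum_{q\geq0}\frac{A_1^{2q}}{(1-A_0)^{2q+2}}\Bigg)^{p}.
\]
\end{prop}

Once the fractions are expanded as geometric series, no subtraction remains. The substitution $N\to N+\epsilon$ marks a subset of leaves. The system thus specifies decorated plane trees, and those with $2g$ marked leaves count the maps of genus $g$. Parity conditions on marked subsets play a similar role for one-face maps in the work of Chapuy, F\'eray and Fusy~\cite{CFF}.

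\subsection{An open question}
One would like a direct bijection between the first two families of Theorem~\ref{thm:genus}, valid for all weights. Theorem~\ref{thm:bij} provides it for $N=1$. For $N\geq2$ we have proved only the equality of the cardinalities, since Lemma~\ref{lem:one} rests on \eqref{eq:radial} and on the uniqueness of triangular factorizations.

\end{document}
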